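# A Short Convergence Proof for Online Learning in Interacting Particle Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sharrock, Kantas and Pavliotis showed that two online estimators for an interacting particle system converge almost surely to the stationary points of the asymptotic log-likelihood, as first the time horizon and then the number of particles tend to infinity. We give a short, self-contained proof of this theorem under the original assumptions. It uses no Poisson equation and no cycles of stopping times. A telescoping sum decouples the parameter estimate from the current state, in expectation. Two applications of this fact, together with Itô's formula, show that the fourth power of the gradient norm converges to zero. The many-particle limit reduces to a comparison of four-particle marginals, which also removes the dimension-dependent term from the known bound on the bias.

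## 1 Introduction

Interacting particle systems (IPSs) are standard models for large populations, and the estimation of their parameters has attracted much attention. When observations arrive as a continuous stream, a natural tool is stochastic gradient descent in continuous time [15], which was adapted to IPSs in [14].

More recently, Sharrock, Kantas and Pavliotis [11] introduced an estimator which observes just three particles. Their main convergence theorem [11, Theorem 26] concerns this estimator and an averaged one which observes every particle. It states that both approach the stationary points of the asymptotic log-likelihood as $t\to\infty$ and then $N\to\infty$. The objective need not be convex, the parameter set is any open set, and the drift may grow polynomially.

The proof in [11] is long. For the limit in $t$, it divides time into cycles of stopping times and controls the fluctuations on each cycle by solving Poisson equations on the $N$-particle space. The regularity of their solutions is taken from a variant of a lemma in [14]. For the limit in $N$, it passes through six auxiliary likelihood processes and a Wasserstein rate for empirical measures. We show that all of these steps can be avoided.

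### 1.1 Contributions

**The Limit in Time.** Let $\theta_t$ be the estimate, $X_t$ the particle system, $\gamma_t$ the learning rate and $F_N$ the finite-particle objective. We need only one fact about the dependence between $\theta_t$ and $X_t$: replacing $X_t$ by an independent stationary sample changes $\mathbb E f(\theta_t,X_t)$ by an amount which is integrable against $\gamma_t\,dt$ (Lemma 7). One application gives
$$\int_0^\infty\gamma_t\,\mathbb E|\nabla F_N(\theta_t)|^2\,dt<\infty .$$
A second shows that the integral stays finite when any power of $|X_t|$ is inserted. The drift of $|\nabla F_N(\theta_t)|^4$ is then absolutely integrable. So this process converges, and its limit must be zero.

**The Limit in the Number of Particles.** The gradients of the finite-particle and mean-field objectives are averages of the same function of four particles. One coupling at stationarity therefore bounds their difference by $CN^{-1/(2(1+\alpha))}$. In the uniformly convex case $\alpha=0$ this is $CN^{-1/2}$, whereas the bound in [11] is at best of order $N^{-1/4}$.

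**Scope.** We prove Theorem 26 and Propositions 21 and 24 of [11] in full, dropping two of the conditions on the learning rate. We use no lemma of [11], and we prove the ergodicity and propagation-of-chaos estimates that we need. The $L^2$ rate of [11, Theorem 30] follows as a corollary. We do not treat the central limit theorems.

### 1.2 Related Work

**Online Estimation in Continuous Time.** The argument in [11] follows Sirignano and Spiliopoulos [15], who combined the stopping-time method of Bertsekas and Tsitsiklis [2] with a Poisson equation. The later papers [12, 13] study different estimators, based on virtual particles. In [13] the bias is of order $N^{-1}$ for Lipschitz, strictly contractive drifts, and the convergence analysis uses a Poisson equation and a compact convex parameter set. We know of no other proof of [11, Theorem 26].

**Stochastic Approximation.** For independent data, Bottou [3] proved convergence by showing that the squared gradient norm is a quasimartingale. Our last step adapts his idea. For Markovian data, it is common to compare the current iterate with one delayed by a mixing time [7, 16], at the cost of a logarithmic factor. We sum over all delays instead, which avoids this loss. The resulting series is a counterpart, in expectation, of the Poisson corrector of [1], used for non-convex objectives in [8]. No corrector has to be constructed or differentiated here.

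**Couplings.** The estimates on the particle system use established ideas. We use reflection coupling [9], with the noise split as in [10] and a concave function of the distance as in [5]. The synchronous coupling and the moment bounds through particle differences follow [4, 17].

### 1.3 Paper Organisation

Section 2 describes the model and Section 3 the estimators. Section 4 states the results, and Section 5 concludes. Appendix A contains the proofs concerning the particle system, and Appendix B those concerning the estimators.

## 2 Preliminaries

### 2.1 Notation

We write $|\cdot|$ for the Euclidean or Frobenius norm, and set
$$\langle x\rangle=(1+|x|^2)^{1/2},\qquad \|\varphi\|_m=\sup_x\frac{|\varphi(x)|}{\langle x\rangle^{m}},\quad m\in\mathbb N .$$
Constants $C$ may change from line to line.

Let $\Theta\subseteq\mathbb R^p$ be open. A function $f(\theta,x)$, with $\theta\in\Theta$ and $x$ in a Euclidean space, is called *regular* if it is $C^2$ in $\theta$ and there are $C,m$ such that each $u\in\{f,\partial_\theta f,\partial^2_\theta f\}$ satisfies
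$$|u(\theta,0)|\le C,\qquad |u(\theta,x)-u(\theta,y)|\le C|x-y|\,(\langle x\rangle+\langle y\rangle)^m$$
for all $\theta,x,y$. These three functions then grow polynomially in $x$, uniformly in $\theta$. Regularity is preserved by sums, products and linear substitutions in $x$. It is also preserved by integrating coordinates of $x$ against a law with finite moments of all orders, and $\theta$-derivatives pass under such integrals by dominated convergence.

### 2.2 The Model

Let $\theta_*\in\Theta$ be the true parameter, let $\sigma\in\mathbb R^{d\times d}$ be invertible, and put $Q=(\sigma\sigma^\top)^{-1}$. Given potentials $V$ and $W$, define
$$b(\theta,x,y)=-\nabla V(\theta,x)-\nabla W(\theta,x-y),\qquad g=\partial_\theta b\in\mathbb R^{p\times d}.$$
For $N\ge3$, the particles solve
$$dx^i_t=\beta^i(x_t)\,dt+\sigma\,dw^i_t,\qquad \beta^i(x)=\frac1N\sum_{j=1}^N b(\theta_*,x^i,x^j).$$
The $w^i$ are independent Brownian motions. The initial positions are i.i.d. with law $\mu_0$, and independent of $w$. When the parameter is omitted, $V$ and $W$ are evaluated at $\theta_*$.

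### 2.3 Model Assumptions

The following conditions are implied by Assumptions 2, 3 and 5 of [11].

**Assumption 1.** The law $\mu_0$ has finite moments of all orders.

A potential $U$ satisfies $C(A,\alpha)$, where $A>0$ and $\alpha\ge0$, if
$$(x-y)\cdot(\nabla U(x)-\nabla U(y))\ge A\varepsilon^\alpha(|x-y|^2-\varepsilon^2)\qquad\text{for all }x,y\in\mathbb R^d,\ 0<\varepsilon<1 .$$

**Assumption 2.** The potential $W$ is even, and one of the following holds:

- (a) $V$ satisfies $C(A,\alpha)$ and $W$ is convex;
- (b) $V=0$ and $W$ satisfies $C(A,\alpha)$.

**Assumption 3.** The functions $b$ and $g$ are regular.

In case (b), as in [11], the observed particles are the centred ones. To treat both cases together, let $E=(\mathbb R^d)^N$ in case (a), and $E=\{x:\sum_i x^i=0\}$ in case (b). Let $\Pi$ be the orthogonal projection onto $E$, and let $\Sigma=I_N\otimes\sigma$. Since $\nabla W$ is odd, $\Pi\beta=\beta=\beta\circ\Pi$. The observed process $X_t=\Pi x_t$ therefore solves
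$$dX_t=\beta(X_t)\,dt+\Pi\Sigma\,dw_t \tag{1}$$
in $E$. We denote its semigroup by $P_t$ and the underlying filtration by $(\mathcal F_t)$.

### 2.4 The Likelihood Function

Write $B(\theta,x,\mu)=\int b(\theta,x,y)\,\mu(dy)$. The objective is defined through the invariant law $\pi$ of the McKean–Vlasov equation at $\theta_*$. Its existence is part of the setting of [11], which refers for it to [4]. We use only that $\pi$ has finite moments of all orders, is centred in case (b), and is invariant for
$$dY_t=B(\theta_*,Y_t,\pi)\,dt+\sigma\,dw_t. \tag{2}$$
The asymptotic negative log-likelihood is
$$\mathcal L(\theta)=\frac12\int\big|\sigma^{-1}\big(B(\theta,x,\pi)-B(\theta_*,x,\pi)\big)\big|^2\,\pi(dx).$$

## 3 Methodology

Fix distinct $i,j,k\in\{1,\dots,N\}$. For a set of indices $J$, put
$$b_J(\theta,x)=\frac1{|J|}\sum_{l\in J}b(\theta,x^i,x^l),\qquad g_J=\partial_\theta b_J .$$
Both estimators of [11] start from a point $\theta_0\in\Theta$ and have the form
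$$d\theta_t=-\gamma_t\,g_J(\theta_t,X_t)\,Q\,\big[b_K(\theta_t,X_t)\,dt-dX^i_t\big].$$
The *averaged estimator* has $J=K=\{1,\dots,N\}$. The *three-particle estimator* has $J=\{j\}$ and $K=\{k\}$. Everything below applies to either choice.

Substituting (1) gives
$$d\theta_t=-\gamma_t\,h(\theta_t,X_t)\,dt+\gamma_t\,S(\theta_t,X_t)\,dw_t, \tag{3}$$
where
$$h=g_JQ\,(b_K-\beta^i),\qquad S=g_JQ\,(\Pi\Sigma)^i,$$
and $(\Pi\Sigma)^i$ is the $i$th block row of $\Pi\Sigma$. Both $h$ and $S$ are regular.

**Assumption 4.** The learning rate $\gamma:[0,\infty)\to(0,\infty)$ is non-increasing, with $\int_0^\infty\gamma_t\,dt=\infty$ and $\int_0^\infty\gamma_t^2\,dt<\infty$.

Assumption 23 of [11] also asks that $\dot\gamma$ be integrable and that $\gamma$ decay polynomially. We need neither.

## 4 Theoretical Results

### 4.1 Preliminary Results

We first record that the particle system mixes exponentially fast.

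**Lemma 5 (Ergodicity).** *Suppose that Assumptions 1–3 hold, and fix $N$. Then (1) has a global solution, and $\sup_t\mathbb E|X_t|^q<\infty$ for all $q\ge1$. It has a unique invariant law $\pi^N$, which is exchangeable and has finite moments of all orders. There is $c=c(N)>0$ such that, for all $m\in\mathbb N$, $t\ge0$, $x\in E$ and measurable $\varphi$ with $\|\varphi\|_m<\infty$,*
$$|P_t\varphi(x)-\pi^N(\varphi)|\le C_{m,N}\,e^{-ct}\,\|\varphi\|_m\,\langle x\rangle^{m+1}. \tag{4}$$

*Proof.* See Appendix A.1.

For regular $f$, write $\bar f(\theta)=\int f(\theta,x)\,\pi^N(dx)$. The finite-particle objective, denoted by $\mathcal L^{i,N}$ or $\mathcal L^{i,j,k,N}$ in [11], is
$$F_N(\theta)=\frac12\int (b_J-\beta^i)\cdot Q\,(b_K-\beta^i)\,d\pi^N .$$
The product rule gives two terms for $\nabla F_N$. They are equal, either because $J=K$ or because $x^j$ and $x^k$ can be exchanged. Hence
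$$\nabla F_N=\bar h . \tag{5}$$
In particular, $F_N$ is $C^3$, and it is bounded on $\Theta$ together with its first three derivatives.

**Proposition 6.** *Suppose that Assumptions 1–3 hold. Then there is $C$, independent of $N,i,j,k$, such that*
$$\sup_{\theta\in\Theta}|\nabla F_N(\theta)-\nabla\mathcal L(\theta)|\le C\varepsilon_N,\qquad \varepsilon_N:=N^{-\frac1{2(1+\alpha)}} .$$

*Proof.* See Appendix A.2.

### 4.2 Main Results

As in [11], we assume throughout this section that the estimator stays in the parameter set:
$$\mathbb P(\theta_t\in\Theta\text{ for all }t\ge0)=1. \tag{6}$$

#### 4.2.1 Convergence

The key estimate involves a weighted sum of past learning rates. With $c$ as in (4), put
$$\tilde\gamma_t=\sum_{n\ge1}e^{-cn}\gamma_{(t-n)^+}.$$
Since $\gamma_t\le\gamma_{(t-n)^+}$, Assumption 4 gives
$$\int_0^\infty\gamma_t\tilde\gamma_t\,dt\le\sum_{n\ge1}e^{-cn}\Big(n\gamma_0^2+\int_0^\infty\gamma_t^2\,dt\Big)<\infty. \tag{7}$$

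**Lemma 7 (Decoupling).** *Suppose that Assumptions 1–4 and (6) hold, and fix $N$. For every real-valued regular $f$, there is $C$ such that*
$$\big|\mathbb Ef(\theta_t,X_t)-\mathbb E\bar f(\theta_t)\big|\le C\tilde\gamma_t\qquad\text{for all }t\ge0 .$$

*Proof.* See Appendix B.1.

This yields convergence for a fixed number of particles.

**Proposition 8.** *Suppose that Assumptions 1–4 and (6) hold, and fix $N$. Then $\nabla F_N(\theta_t)\to0$ almost surely as $t\to\infty$.*

*Proof.* See Appendix B.2.

The main theorem follows, with an explicit rate in $N$.

**Theorem 9.** *Suppose that Assumptions 1–4 hold. For each $N\ge3$, let $\theta^N_t$ be the averaged or the three-particle estimator, and suppose that it satisfies (6). Then, almost surely,*
$$\limsup_{t\to\infty}|\nabla\mathcal L(\theta^N_t)|\le C\varepsilon_N\qquad\text{for every }N,$$
*with $C$ as in Proposition 6. In particular,*
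$$\lim_{N\to\infty}\limsup_{t\to\infty}|\nabla\mathcal L(\theta^N_t)|=0\qquad\text{almost surely.}$$

*Proof.* See Appendix B.2.

#### 4.2.2 Convergence Rates

Lemma 7 also gives mean-square rates. These are not needed for Theorem 9.

**Corollary 10.** *Suppose that Assumptions 1–4 and (6) hold, and that $\Theta$ is convex. Let $\eta>0$, put $\Phi_{s,t}=\exp(-2\eta\int_s^t\gamma_r\,dr)$, and suppose that $\Phi_{0,t}+\int_0^t\Phi_{s,t}\gamma_s^2\,ds=O(\gamma_t)$.*

1. *If $F_N$ is $\eta$-strongly convex with minimiser $\theta^\circ\in\Theta$, then $\mathbb E|\theta_t-\theta^\circ|^2\le C_N\gamma_t$. Moreover, $|\theta^\circ-\theta_*|\le C\varepsilon_N/\eta$, and $\theta^\circ=\theta_*$ for the averaged estimator.*
2. *If $\mathcal L$ is $\eta$-strongly convex, then $\mathbb E|\theta_t-\theta_*|^2\le C_N\gamma_t+C\varepsilon_N$.*

*Here $C_N$ may depend on $N$, but $C$ does not.*

*Proof.* See Appendix B.3.

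## 5 Conclusion

The convergence theorem of [11] follows from two couplings of the particle system, a telescoping sum and Itô's formula. The proof of Proposition 8 uses only the form (3), the identity (5) with $F_N$ bounded, the moment bounds and the mixing estimate (4). It therefore applies to other diffusions with these properties, including degenerate ones.

## A Proofs for Section 4.1

Both proofs use the following two estimates. Put $a=2^{-\alpha}A$.

**Monotonicity.** Let $x,y\in E$ and $z=x-y$. Since $\nabla W$ is odd,
$$\begin{aligned}z\cdot(\beta(x)-\beta(y))={}&-\sum_i z^i\cdot\big(\nabla V(x^i)-\nabla V(y^i)\big)\\&-\frac1{2N}\sum_{i,j}(z^i-z^j)\cdot\big(\nabla W(x^i-x^j)-\nabla W(y^i-y^j)\big).\end{aligned}$$
In case (a), apply $C(A,\alpha)$ to the first sum and convexity to the second. In case (b), apply $C(A,\alpha)$ to the second sum and use $\sum_{i,j}|z^i-z^j|^2=2N|z|^2$. In both cases,
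$$z\cdot(\beta(x)-\beta(y))\le-A\varepsilon^\alpha(|z|^2-N\varepsilon^2),\qquad0<\varepsilon<1. \tag{8}$$

**Moments.** Suppose that $dZ_t=\xi_t\,dt+\Lambda\,dw_t$, where $\Lambda$ is constant and $Z_t\cdot\xi_t\le R_t-\frac a2|Z_t|^2$ with $R_t\ge0$. For $q\in\mathbb N$, Itô's formula and Young's inequality bound the drift of $|Z|^{2q}$ by
$$2q|Z|^{2q-2}\big(R+q|\Lambda|^2-\tfrac a2|Z|^2\big)\le-\tfrac a2|Z|^{2q}+C(1+R^q).$$
Localisation and Fatou's lemma, applied to $e^{at/2}|Z_t|^{2q}$, give
$$\mathbb E|Z_t|^{2q}\le e^{-at/2}\,\mathbb E|Z_0|^{2q}+C\big(1+\sup_s\mathbb ER_s^q\big), \tag{9}$$
where $C$ depends only on $a$, $q$ and $|\Lambda|$.

### A.1 Proof of Lemma 5

Taking $y=0$ and $\varepsilon=\frac12$ in (8) gives $x\cdot\beta(x)\le C-\frac a2|x|^2$. The drift is locally Lipschitz, so (9) gives non-explosion and the moment bounds. The Krylov–Bogoliubov argument then gives an invariant law $\pi^N$ with finite moments of all orders.

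Let $\lambda>0$ be the least singular value of $\sigma$. On $E$, the noise in (1) has covariance at least $\lambda^2I$. It thus has the law of $\lambda w'+w''$, where $w'$ is a standard Brownian motion on $E$ and $w''$ is an independent, possibly degenerate, Brownian motion.

Start two solutions at $x$ and $y$, and give them the same $w''$. For the second, reflect the increments of $w'$ in the hyperplane orthogonal to their difference. From their meeting time $\tau$ onwards, let them move together.

Before $\tau$, their distance $r_t$ has martingale part $2\lambda$ times a Brownian motion. There is no Itô correction, because the noise in their difference is radial. By (8) with $\varepsilon=\frac12$ and with $\varepsilon\to0$, the drift of $r_t$ is at most $-a(r_t-\sqrt N)^+$.

Let $\phi(r)=2+r-e^{-r}$, so that $\phi\ge1$, $\phi'\ge1$ and $\phi''=-e^{-r}$. The drift of $\phi(r_t)$ is at most
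$$-a(r_t-\sqrt N)^+-2\lambda^2e^{-r_t}\le-2c\,\phi(r_t)$$
for some $c=c(N)>0$. Hence $e^{2c(t\wedge\tau)}\phi(r_{t\wedge\tau})$ is a positive supermartingale, and
$$\mathbb P(\tau>t)\le e^{-2ct}(2+|x-y|).$$
The Cauchy–Schwarz inequality and (9) now give
$$|P_t\varphi(x)-P_t\varphi(y)|\le Ce^{-ct}\|\varphi\|_m(\langle x\rangle+\langle y\rangle)^{m+1}.$$
Integrating in $y$ against $\pi^N$ proves (4). This implies that the invariant law is unique. It is therefore exchangeable, since the dynamics are symmetric under permutations. ∎

### A.2 Proof of Proposition 6

In this proof, $X$ is a stationary solution of (1), and constants do not depend on $N$.

*Step 1: The moments of $X^1$ are bounded uniformly in $N$.* The difference $Z=X^1-X^2$ has noise $\sigma(dw^1-dw^2)$ and drift
$$\xi=-\big(\nabla V(X^1)-\nabla V(X^2)\big)-\frac1N\sum_l\big(\nabla W(X^1-X^l)-\nabla W(X^2-X^l)\big).$$
In both cases of Assumption 2, $Z\cdot\xi\le a-a|Z|^2$. Letting $t\to\infty$ in (9) bounds every moment of $X^1-X^2$ uniformly in $N$.

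In case (b) this suffices, because $X^1=\frac1N\sum_l(X^1-X^l)$. In case (a), $C(A,\alpha)$ and Young's inequality give
$$X^1\cdot\beta^1(X)\le R-\tfrac a2|X^1|^2,\qquad R=C\Big(1+\frac1N\sum_l|\nabla W(X^1-X^l)|^2\Big).$$
The moments of $R$ have just been bounded, so we may apply (9) to $X^1$ and let $t\to\infty$.

*Step 2: Coupling.* Let $Y^1,\dots,Y^N$ be independent stationary solutions of (2), driven by $w^1,\dots,w^N$, with $Y_0$ independent of $X_0$. Put
$$\zeta^i=B(\theta_*,Y^i,\pi)-\beta^i(Y)=\frac1N\sum_l\big[B(\theta_*,Y^i,\pi)-b(\theta_*,Y^i,Y^l)\big].$$
Given $Y^i_t$, the terms with $l\ne i$ are independent and centred. Hence $\mathbb E|\zeta^i_t|^2\le C/N$.

The process $X-\Pi Y$ has no noise, and its derivative is $\beta(X)-\beta(\Pi Y)-\Pi\zeta$. Put $v(t)=\frac1N\mathbb E|X_t-\Pi Y_t|^2$. Apply (8) with $\varepsilon=\varepsilon_N$, for which $N^{-1/2}=\varepsilon^{1+\alpha}$. We obtain
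$$v'\le-2A\varepsilon^\alpha(v-\varepsilon^2)+C\varepsilon^{1+\alpha}\sqrt v\le\varepsilon^\alpha(-Av+C\varepsilon^2).$$
Thus $\limsup_t v(t)\le C\varepsilon_N^2$. Also $\frac1N\mathbb E|Y_t-\Pi Y_t|^2\le C/N$: it vanishes in case (a), and $\pi$ is centred in case (b). The pairs $(X^i_t,Y^i_t)$ are exchangeable, so for a sufficiently large $t$,
$$\mathbb E|X^i_t-Y^i_t|^2\le C\varepsilon_N^2\qquad\text{for every }i. \tag{10}$$

*Step 3: Comparison of the gradients.* Consider the regular function
$$\kappa(\theta,y_1,y_2,y_3,y_4)=g(\theta,y_1,y_2)\,Q\,\big[b(\theta,y_1,y_3)-b(\theta_*,y_1,y_4)\big].$$
Differentiating $\mathcal L$ gives $\nabla\mathcal L=\int\kappa\,d\pi^{\otimes4}$. By (5), $\nabla F_N(\theta)$ is the average of
$$\mathbb E\,\kappa(\theta,X^i_t,X^{j'}_t,X^{k'}_t,X^l_t)\qquad\text{over }j'\in J,\ k'\in K,\ 1\le l\le N .$$
If the four indices are distinct, replacing $X$ by $Y$ turns this term into $\nabla\mathcal L(\theta)$. By regularity, the Cauchy–Schwarz inequality, Step 1 and (10), the replacement costs at most $C\varepsilon_N$. The remaining terms form a fraction at most $6/N$ of the total, and each differs from $\nabla\mathcal L(\theta)$ by at most $C$. All bounds are uniform in $\theta$, and $1/N\le\varepsilon_N$. ∎

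## B Proofs for Section 4.2

Here $N$ is fixed, and constants may depend on it. Let $u\in C^2(\Theta)$ satisfy $|\nabla u|,|\nabla^2u|\le M$. By (6), Itô's formula applies to (3) and gives
$$u(\theta_t)=u(\theta_0)-\int_0^t\gamma_s\,\nabla u(\theta_s)\cdot h(\theta_s,X_s)\,ds+R_t, \tag{11}$$
$$R_t=\frac12\int_0^t\gamma_s^2\operatorname{tr}(S^\top\nabla^2u\,S)\,ds+\int_0^t\gamma_s\,\nabla u\cdot S\,dw_s .$$
By Lemma 5, all moments of $h(\theta_s,X_s)$ and $S(\theta_s,X_s)$ are bounded in time. Since $\int\gamma^2<\infty$, the first term of $R$ has integrable total variation on $[0,\infty)$, and the second is a martingale bounded in $L^2$. Therefore
$$R_t\text{ converges almost surely},\qquad\sup_t|\mathbb ER_t|<\infty. \tag{12}$$
The same moment bounds and the Burkholder–Davis–Gundy inequality give, for $q\ge2$,
$$\|u(\theta_t)-u(\theta_s)\|_{L^q}\le C_qM\gamma_s,\qquad s\le t\le s+1. \tag{13}$$

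### B.1 Proof of Lemma 7

Replacing $f$ by $f-\bar f$, we may assume that $\bar f=0$.

*Step 1: Increments.* We claim that, for some $m$,
$$\mathbb E\,\|f(\theta_t,\cdot)-f(\theta_s,\cdot)\|_m^2\le C\gamma_s^2,\qquad s\le t\le s+1. \tag{14}$$
If $\Theta$ is convex, this follows from the mean value theorem and (13), applied to the coordinate functions.

For general $\Theta$, choose $m$ so large that $\psi=f/\langle x\rangle^m$ satisfies
$$|\partial_\theta^l\psi(\theta,x)|\le\frac C{\langle x\rangle},\qquad|\partial_\theta^l\psi(\theta,x)-\partial_\theta^l\psi(\theta,y)|\le\frac{C|x-y|}{\langle x\rangle}$$
for $l=1,2$ and $|x-y|\le1$. The random function $D=\psi(\theta_t,\cdot)-\psi(\theta_s,\cdot)$ is locally Lipschitz, and so is differentiable almost everywhere. Apply (13) with $q=\dim E+1$ to $\psi(\cdot,x)$ and to its difference quotients in $x$. By Fubini's theorem and Fatou's lemma,
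$$\mathbb E|D(x)|^q+\mathbb E|\nabla D(x)|^q\le C\gamma_s^q\langle x\rangle^{-q}\qquad\text{for almost every }x.$$
Morrey's inequality [6, §5.6.2] states that $\sup|D|^q\le C\int_E(|D|^q+|\nabla D|^q)\,dx$ when $q>\dim E$. As $\langle x\rangle^{-q}$ is integrable, we get $\mathbb E\sup|D|^q\le C\gamma_s^q$. This implies (14).

*Step 2: Telescoping.* Put $t_n=(t-n)^+$ and write
$$f(\theta_t,\cdot)=f(\theta_0,\cdot)+\sum_{0\le n<t}D_n,\qquad D_n=f(\theta_{t_n},\cdot)-f(\theta_{t_{n+1}},\cdot).$$
The random function $D_n$ is $\mathcal F_{t-n}$-measurable, and $\pi^N(D_n)=0$. By the Markov property at time $t-n$, followed by (4), the Cauchy–Schwarz inequality and (14),
$$|\mathbb ED_n(X_t)|=|\mathbb E(P_nD_n)(X_{t-n})|\le Ce^{-cn}\,\mathbb E\big[\|D_n\|_m\langle X_{t-n}\rangle^{m+1}\big]\le Ce^{-cn}\gamma_{t_{n+1}}.$$
Likewise, (4) gives $|\mathbb Ef(\theta_0,X_t)|\le Ce^{-ct}\le C\tilde\gamma_t$. Summing these bounds proves the lemma. ∎

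### B.2 Proofs of Proposition 8 and Theorem 9

*Proof of Proposition 8.* Write $G=\nabla F_N=\bar h$. Take $u=F_N$ in (11). Since $F_N$ is bounded, (12) shows that
$$\sup_T\int_0^T\gamma_t\,\mathbb E\big[G(\theta_t)\cdot h(\theta_t,X_t)\big]\,dt<\infty .$$
The function $f=G\cdot h$ is regular, with $\bar f=|G|^2$. Hence Lemma 7 and (7) give
$$\int_0^\infty\gamma_t\,\mathbb E|G(\theta_t)|^2\,dt<\infty. \tag{15}$$

Choose $m$ with $|h(\theta,x)|\le C\langle x\rangle^m$. The function $f=|G(\theta)|^2\langle x\rangle^m$ is also regular, and $\bar f$ is a constant multiple of $|G|^2$. Hence Lemma 7, (7) and (15) give
$$\int_0^\infty\gamma_t\,\mathbb E\big[|G(\theta_t)|^2\langle X_t\rangle^m\big]\,dt<\infty. \tag{16}$$

Now take $u=|G|^4$ in (11). Its first two derivatives are bounded, and
$$|\nabla u\cdot h|\le4|G|^3\,|\nabla^2F_N|\,|h|\le C|G|^2\langle x\rangle^m .$$
By (16), the time integral in (11) converges absolutely, almost surely. By (12), $|G(\theta_t)|^4$ therefore converges almost surely. Its limit is zero, because $\int_0^\infty\gamma_t|G(\theta_t)|^2\,dt<\infty$ almost surely by (15), while $\int_0^\infty\gamma_t\,dt=\infty$. ∎

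*Proof of Theorem 9.* By Proposition 6 and (6),
$$|\nabla\mathcal L(\theta^N_t)|\le|\nabla F_N(\theta^N_t)|+C\varepsilon_N ,$$
with $C$ independent of $N$. By Proposition 8, outside a countable union of null sets, the first term on the right tends to zero for every $N$. ∎

### B.3 Proof of Corollary 10

In part 1 let $H=F_N$. In part 2 let $H=\mathcal L$ and $\theta^\circ=\theta_*$. Since $H$ is strongly convex with bounded gradient, $\Theta$ is bounded. So $f=(\theta-\theta^\circ)\cdot h$ is regular, and
$$\bar f\ge\eta|\theta-\theta^\circ|^2-\delta,\qquad\delta:=\operatorname{diam}(\Theta)\,\sup_\Theta|\nabla F_N-\nabla H| .$$
Put $v(t)=\mathbb E|\theta_t-\theta^\circ|^2$. By (11), Lemma 7 and $\gamma_t\le C\tilde\gamma_t$, we have $v'\le-2\eta\gamma v+C\gamma\tilde\gamma+2\delta\gamma$. Integrating,
$$v(t)\le C\Phi_{0,t}+C\int_0^t\Phi_{s,t}\gamma_s\tilde\gamma_s\,ds+\frac\delta\eta .$$
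Monotonicity of $\gamma$ gives $\Phi_{s,t}\le\Phi_{(s-n)^+,t}/\Phi_{0,n}$. Therefore
$$\int_0^t\Phi_{s,t}\gamma_s\tilde\gamma_s\,ds\le\sum_{n\ge1}\frac{e^{-cn}}{\Phi_{0,n}}\Big(n\gamma_0^2\,\Phi_{0,t}+\int_0^t\Phi_{s,t}\gamma_s^2\,ds\Big)\le C\gamma_t ,$$
where the series converges because $\gamma_t\to0$ implies $1/\Phi_{0,n}=e^{o(n)}$.

In part 1, $\delta=0$. In part 2, Proposition 6 gives $\delta\le C\varepsilon_N$ with $C$ independent of $N$. This proves both mean-square bounds.

Finally, in part 1, strong convexity gives $\eta|\theta^\circ-\theta_*|\le|\nabla F_N(\theta_*)|$. The right-hand side is at most $C\varepsilon_N$ by Proposition 6, since $\nabla\mathcal L(\theta_*)=0$. For the averaged estimator it vanishes, since $h(\theta_*,\cdot)=0$. ∎
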